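\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}

\title{Separating contagion from unmeasured confounding\\ with clustered event times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Events in a household, a market or a credit portfolio often occur close together. One explanation is contagion: each event changes the hazard of the remaining units. Another is an unmeasured cluster-level factor, given which the units are independent and identically distributed. In this article, we determine exactly when the second mechanism can reproduce a Markov contagion model. We first characterize the conditionally i.i.d.\ laws among all densities that factor over the order statistics, for every cluster size and without regularity conditions. This solves an open problem of Mai (2020). For contagion models with constant rates, the criterion is that two Hankel matrices, formed from second differences of the event rates, are positive semidefinite, and we construct the latent factor explicitly. In particular, the simple stochastic epidemic, which is also the stochastic Bass model, has exactly the law of non-interacting units that share a hazard following a logistic diffusion. When the criterion fails, contagion is detected by a test whose level holds under arbitrary cluster-level confounding. We extend the characterization to clusters with several types of units.
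\end{abstract}

\section{Introduction}

Clustered event times are often used to argue that units affect one another. In the standard model, the hazard of each unit depends on how many members of its cluster have already had the event. This model includes the simple epidemic of \citet{bailey}, the stochastic version of the adoption model of \citet{bass}, the load-sharing systems of \citet{freund}, and homogeneous models of default contagion \citep{jarrow}. In each of these fields there is a rival explanation, in which the units do not interact and merely share an unobserved environment. \citet{vandenbulte} argued that a classical finding of social contagion was due to omitted marketing effort. Clustered corporate defaults have been attributed to a latent frailty \citep{duffie} and also to contagion \citep{azizpour}. The distinction matters, because an intervention on one unit affects the others only if there is contagion.

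It has long been known that the two mechanisms can agree in special cases. The linear birth process with immigration is a mixed Poisson process \citep{lundberg,feller}, and the mean adoption curve of the Bass model can arise from heterogeneity alone \citep{bemmaor}. These facts do not settle the case of a finite cluster in which every event time is recorded. There the question is whether a given exchangeable density is a mixture of independent and identically distributed (i.i.d.) laws. The densities of Markov contagion models have the form $\prod_k g_k(t_{(k)})$, where $t_{(k)}$ is the $k$th order statistic. In his survey of such extendibility problems, \citet{mai} poses the open problem of deciding when a density of this form is conditionally i.i.d. He asks the same for laws whose survival indicators form a Markov chain.

This article solves the first problem in full, and the second for chains without simultaneous events. We show that, apart from a condition on the support, it is enough to inspect the density at configurations in which all events occur at two time points. The resulting conditions are finite moment problems. Whenever they hold, we build the latent distribution from a product of random weights, normalized within the cluster. The answer is not what positive dependence alone would suggest. A hazard that increases linearly with the number of earlier events can always be mimicked by confounding. A hazard that increases log-linearly, as in a proportional hazards model, can never be mimicked in clusters of four or more units.

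\section{Basic Setup}

\subsection{Observed data}

There are $m$ clusters, each with $n\ge2$ units, and we observe the event time $T_{ij}$ of unit $j$ in cluster $i$. Most of our statements concern one cluster, so we usually drop $i$ and write $T=(T_1,\ldots,T_n)$. For a vector $t$ of event times, let $t_{(1)}\le\cdots\le t_{(n)}$ be its order statistics and let $N(u)=\#\{j:t_j\le u\}$. For a sequence $(v_k)$, write $\Delta^2v_k=v_{k+2}-2v_{k+1}+v_k$. Exponentials and logarithms of vectors are taken entrywise, and $|I|$ is the Lebesgue measure of a set $I$.

\subsection{Two competing models}

The first model attributes all dependence to a cluster-level confounder.

\begin{assumption}[Latent independence]\label{as:latent}
There is a random probability measure $\mu$ on $\R$ such that, given $\mu$, the times $T_1,\ldots,T_n$ are i.i.d.\ with law $\mu$.
\end{assumption}

We call a law \emph{conditionally i.i.d.} if it can arise in this way, that is, if it equals $E(\mu^{\otimes n})$ for some $\mu$. The confounder is unrestricted; for example, it may be a whole hazard path shared by the units. The second model has no confounder.

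\begin{assumption}[Markov contagion]\label{as:markov}
No unit has had the event at time $0$, and events occur one at a time. When exactly $k$ events have occurred, each remaining unit has hazard $\lambda_k(u)$ at time $u$. The functions $\lambda_0,\ldots,\lambda_{n-1}$ are positive and continuous on $[0,\infty)$, and each has infinite integral.
\end{assumption}

The total event rate in state $k$ is $\gamma_k=(n-k)\lambda_k$, with $\gamma_n=0$. Let $\Gamma_k(u)=\int_0^u\gamma_k$. Multiplying the hazards and the probabilities of the successive waiting times, we find that $T$ has density
\begin{equation}\label{eq:f}
f(t_1,\ldots,t_n)=\prod_{k=1}^n g_k(t_{(k)}),
\end{equation}
where $g_k=0$ on $(-\infty,0)$ and
\begin{equation}\label{eq:g}
g_k=\lambda_{k-1}\exp(\Gamma_k-\Gamma_{k-1})\quad\text{on }[0,\infty).
\end{equation}
If the rates are constant in time, this reduces to
\begin{equation}\label{eq:hom}
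f(t_1,\ldots,t_n)=\Lambda\exp\left\{-\int_0^\infty\gamma_{N(u)}\,du\right\},\qquad \Lambda=\prod_{k=0}^{n-1}\lambda_k .
\end{equation}

\subsection{The extendibility problem}

By de Finetti's theorem, a law is conditionally i.i.d.\ exactly when it extends to an infinite exchangeable sequence. Three earlier lines of work are closest to our question.
\begin{description}
\item[(i)] \citet{gnedin} treats densities that depend only on extreme order statistics. This covers (\ref{eq:f}) when $g_1,\ldots,g_{n-1}$ are constant on $[0,\infty)$, in which case $g_n$ must be nonincreasing there. \citet{shaked} relate these densities to birth processes.
\item[(ii)] \citet{maischerer} connect conditionally i.i.d.\ Marshall--Olkin laws with L\'evy subordinators. The dependence in those laws comes from simultaneous events, which (\ref{eq:f}) excludes.
\item[(iii)] \citet{konstantopoulos} give a criterion for general exchangeable laws. It involves a supremum over all test functions and all lengths of the extension.
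\end{description}
To our knowledge, no explicit criterion has been available for (\ref{eq:f}), or even for (\ref{eq:hom}).

\section{Proposed construction}\label{sec:construction}

For an integer $r\ge0$, define the moment cone
\[
\M_r=\left\{\left(\int x^k(1-x)^{r-k}\rho(dx)\right)_{k=0,\ldots,r}:\ \rho\text{ is a finite measure on }[0,1]\right\},
\]
with $0^0=1$. Membership is easy to check. By Lemma \ref{lem:cone} in the Appendix, $v\in\M_r$ if and only if the Hankel matrices
\begin{equation}\label{eq:hankel}
(v_{k+l})_{0\le k,l\le\lfloor r/2\rfloor}\qquad\text{and}\qquad(v_{k+l+1})_{0\le k,l\le\lfloor (r-1)/2\rfloor}
\end{equation}
are positive semidefinite. The second matrix is absent when $r=0$.

Let $G_k=g_1\cdots g_k$, with $G_0=1$, and let $D=\{s:G_n(s)>0\}$. For $s<t$ in $D$, define the vector $R(s,t)$ by
\begin{equation}\label{eq:R}
R_k(s,t)=G_k(s)/G_k(t)\qquad(k=0,\ldots,n).
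\end{equation}
The value of $f$ when $k$ events occur at $s$ and $n-k$ occur at $t$ is $G_n(t)R_k(s,t)$. Under Assumption \ref{as:latent}, for any sets $I$ and $J$,
\begin{equation}\label{eq:two}
\pr(T_1,\ldots,T_k\in I;\ T_{k+1},\ldots,T_n\in J)=E\{\mu(I)^k\mu(J)^{n-k}\}.
\end{equation}
Shrinking $I$ to $s$ and $J$ to $t$ leads to the necessary condition $R(s,t)\in\M_n$.

This condition on two time points is already enough to construct the confounder. We first do so on a finite grid. Let $\nu$ be a measure with positive masses $\nu_1,\ldots,\nu_L$ at points $s_1<\cdots<s_L$ of $D$, and suppose that $R(s_l,s_{l+1})\in\M_n$ for every $l<L$.
\begin{description}
\item[Step 1.] For each gap $l=1,\ldots,L-1$, choose a finite measure $\rho_l$ on $[0,1]$ such that $R_k(s_l,s_{l+1})=\int x^k(1-x)^{n-k}\rho_l(dx)$ for all $k$. Let $Q=\rho_1\otimes\cdots\otimes\rho_{L-1}$.
\item[Step 2.] Given $x=(x_1,\ldots,x_{L-1})$, let gap $l$ contribute the factor $x_l$ to every grid point on its left and $1-x_l$ to every grid point on its right. This gives the weights
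\begin{equation}\label{eq:w}
w_x(s_r)=\prod_{l<r}(1-x_l)\prod_{l\ge r}x_l .
\end{equation}
\item[Step 3.] Normalize the weights: put $S_x=\sum_r\nu_rw_x(s_r)$ and $\mu_x(\{s_r\})=\nu_rw_x(s_r)/S_x$. Draw $x$ from the probability measure proportional to $S_x^n\,Q(dx)$, and then draw the $n$ times independently from $\mu_x$.
\end{description}

To verify the construction, take $t_1,\ldots,t_n$ on the grid, and write $N_l=N(s_l)$ and $N_0=0$. The order statistics with ranks $N_{l-1}+1,\ldots,N_l$ are equal to $s_l$, and $N_L=n$. Hence
\begin{align}
f(t_1,\ldots,t_n)&=\prod_{l=1}^L\frac{G_{N_l}(s_l)}{G_{N_{l-1}}(s_l)}
=G_n(s_L)\prod_{l=1}^{L-1}R_{N_l}(s_l,s_{l+1})\nonumber\\
&=G_n(s_L)\int\prod_{l=1}^{L-1}x_l^{N_l}(1-x_l)^{n-N_l}\,Q(dx)
=G_n(s_L)\int\prod_{j=1}^nw_x(t_j)\,Q(dx).\label{eq:grid}
\end{align}
In particular $0<\int S_x^n\,Q(dx)<\infty$, so Step 3 is well defined. The factor $S_x^n$ cancels the $n$ normalizing constants. Steps 1--3 therefore produce the law proportional to $f\,d\nu^{\otimes n}$, and this law is conditionally i.i.d.

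\begin{remark}\rm
Several ingredients have precedents. For variables with two values, extendibility is a truncated moment problem, whose geometry is described by \citet{karlin}; see \citet{liggett} for its use in mean-field spin systems. The representation of $\exp(-q\sum_{j<l}|t_j-t_l|)$ through moments of exponential Brownian motion is familiar from the replica analysis of directed polymers \citep{kardar,parisi}. It corresponds to the Gaussian case of Theorem \ref{th:levy} below. \citet{ball} related concavity of the total rates of a death process to positive correlation between lifetimes. Concavity is the first of the inequalities in Theorem \ref{th:rates}.
\end{remark}

\section{Main results}

Our first theorem covers every density of the form (\ref{eq:f}). The factors may be unbounded, discontinuous or zero on arbitrary sets. All remaining proofs are given in the Appendix.

\begin{theorem}\label{th:general}
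Let $g_1,\ldots,g_n:\R\to[0,\infty)$ be Borel functions such that (\ref{eq:f}) is a probability density. This density is conditionally i.i.d.\ if and only if
\begin{description}
\item[(a)] $f=0$ almost everywhere outside $D^n$; and
\item[(b)] $R(s,t)\in\M_n$ for almost every pair $s<t$ in $D$.
\end{description}
\end{theorem}

For contagion models, condition (b) has an infinitesimal form. Define
\begin{equation}\label{eq:h}
h_k(u)=\log\frac{\lambda_k(u)}{\lambda_{k+1}(u)}-\Delta^2\Gamma_k(u)\qquad(k=0,\ldots,n-2),
\end{equation}
and let $h(u)$ be the vector with these entries.

\begin{theorem}\label{th:rates}
Under Assumption \ref{as:markov}, the law of $T$ is conditionally i.i.d.\ if and only if $h(t)-h(s)\in\M_{n-2}$ for all $0\le s<t$. If the rates are constant in time, this holds if and only if the vector $c$ with entries
\begin{equation}\label{eq:c}
c_k=2\gamma_{k+1}-\gamma_k-\gamma_{k+2}\qquad(k=0,\ldots,n-2)
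\end{equation}
lies in $\M_{n-2}$, that is, if and only if its two Hankel matrices (\ref{eq:hankel}) are positive semidefinite.
\end{theorem}

With constant rates, the criterion is $\lambda_0\le\lambda_1$ for $n=2$, and $\lambda_1\le\lambda_2\le4\lambda_1-3\lambda_0$ for $n=3$. In both cases it says that $\gamma_k$ is concave in $k$. From $n=4$ on, concavity no longer suffices: one also needs $c_1^2\le c_0c_2$ and, for larger $n$, the higher-order inequalities.

We next describe the confounder in continuous time. Suppose that $c_k=\int x^k(1-x)^{n-2-k}\rho(dx)$, and put
\[
a_0=\rho(\{0\}),\qquad a_1=\rho(\{1\}),\qquad\sigma^2=2^{2-n}\rho(\{1/2\}).
\]
Let $\Pi$ be the image of the measure $x^n(1-2x)^{-2}\rho(dx)$ on $(0,1)\setminus\{1/2\}$ under the map $z=\log\{(1-x)/x\}$. Let $Z$ be a L\'evy process with Gaussian variance $\sigma^2$ and L\'evy measure $\Pi$, with drift chosen so that $\log E(e^{Z(1)})=a_1-\gamma_{n-1}$.

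\begin{theorem}\label{th:levy}
Suppose that the rates are constant and $c\in\M_{n-2}$. Let $Q$ be the product measure under which $Z$ is as above, $B$ is exponential with rate $a_1$ (with $B=\infty$ if $a_1=0$), and $A\ge0$ has the $\sigma$-finite distribution that gives mass $e^{a_0u}$ to $[0,u]$ for every $u\ge0$. Put $w(u)=1(A\le u<B)\,e^{Z(u)}$ and $S=\int_0^\infty w(u)\,du$. Then $\Lambda S^n\,dQ$ is a probability measure. Under this measure, $n$ independent draws from $\mu(du)=w(u)\,du/S$ have the joint density (\ref{eq:hom}).
\end{theorem}

The leading example is the linear model $\lambda_k=p+qk$. In the Bass model, $p$ measures innovation and $q$ measures imitation. In the simple epidemic, $q$ is the contact rate and $p$ is the pressure from initial or external infectives. Here $c_k=2q$ for all $k$, so the criterion holds, and the confounder can be written as an autonomous diffusion.

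\begin{theorem}\label{th:si}
Let $p,q>0$. Let $X(0)$ have the gamma distribution with shape $p/q$ and scale $q$, let $W$ be an independent standard Brownian motion, and let
\begin{equation}\label{eq:sde}
dX(u)=X(u)\{p+(n+1)q-X(u)\}\,du+(2q)^{1/2}X(u)\,dW(u).
\end{equation}
Given the path $X$, let $T_1,\ldots,T_n$ be independent, each with hazard function $X$. Then $T$ has exactly the law of the Markov contagion model with $\lambda_k=p+qk$.
\end{theorem}

The two models in Theorem \ref{th:si} disagree about interventions. Forcing one unit to have the event at time $0$ raises the initial hazard of the others from $p$ to $p+q$ under contagion, and has no effect under (\ref{eq:sde}). No amount of observational data on $T$ can decide between them.

We now turn to testing. Let $H_0$ be the hypothesis that there are random probability measures $\mu_1,\ldots,\mu_m$, with an arbitrary joint law, given which all the $T_{ij}$ are independent and $T_{ij}$ has law $\mu_i$.

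\begin{corollary}\label{cor:test}
Consider the alternative of $m$ independent clusters from a given model satisfying Assumption \ref{as:markov}, and fix $\alpha\in(0,1)$. If the criterion of Theorem \ref{th:rates} holds, every level-$\alpha$ test of $H_0$ has power at most $\alpha$. If it fails, there are a constant $\eta>0$ and a test of $H_0$ that has level $\alpha$ for every $m$, and power at least $1-\exp(-m\eta^2/8)$ whenever $m\ge8\eta^{-2}\log(1/\alpha)$.
\end{corollary}

\section{Extension to several types of units}\label{sec:types}

Units often differ in an observed covariate, such as age group or industry. Suppose that a cluster has $n_a\ge2$ units of type $a$, for $a=1,\ldots,d$, and let $n=\sum_an_a$. The state is now the vector of event counts by type, which lies in $\mathcal K=\prod_a\{0,\ldots,n_a\}$. In state $k$, each remaining unit of type $a$ has a constant hazard $\lambda_a(k)>0$. The total rate is $\gamma(k)=\sum_a(n_a-k_a)\lambda_a(k)$, where terms with $k_a=n_a$ are zero.

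We allow the confounder to act differently on each type. We say that the model has a \emph{latent representation} if its law can be obtained as follows: there are random probability measures $\mu_1,\ldots,\mu_d$, with an arbitrary joint law, given which the units are independent and those of type $a$ have law $\mu_a$. Write $e_a$ for the $a$th unit vector and $y^k=\prod_ay_a^{k_a}$.

\begin{theorem}\label{th:types}
The model has a latent representation if and only if
\begin{description}
\item[(a)] $\lambda_a(k)\lambda_b(k+e_a)=\lambda_b(k)\lambda_a(k+e_b)$ whenever $a\ne b$, $k_a<n_a$ and $k_b<n_b$; and
\item[(b)] $\sum_{k\in\mathcal K}v_k\gamma(k)\le0$ for every polynomial $\sum_{k\in\mathcal K}v_ky^k$ that is nonnegative on $[0,\infty)^d$ and vanishes at $(1,\ldots,1)$.
\end{description}
\end{theorem}

Condition (a) says that the order of two nearly simultaneous events does not affect the likelihood. It has no counterpart for a single type. Together with (b), it shows that the equivalence in Theorem \ref{th:si} is confined to homogeneous mixing.

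\begin{corollary}\label{cor:network}
Let $\lambda_a(k)=p_a+\sum_bq_{ab}k_b$, with $p_a>0$ and $q_{ab}\ge0$. This model has a latent representation if and only if the types can be partitioned into groups such that $q_{ab}=0$ between different groups, and both $p_a$ and $q_{ab}$ are constant within each group.
\end{corollary}

\section{Applications}

We return to a single type with constant rates, and apply Theorem \ref{th:rates} to three common specifications.

First, let $\lambda_k=a+b\theta^k>0$, with $b\ne0$, $\theta>0$ and $\theta\ne1$. The choice $a=0$ is the proportional hazards model with the number of earlier events as a covariate. The choice $b<0$, $\theta<1$ describes an influence that saturates. Direct calculation gives $c_k=\theta^k\{c_0+b(1-\theta)^2k\}$, so
\[
c_0c_2-c_1^2=-b^2\theta^2(1-\theta)^4<0 .
\]
None of these models is conditionally i.i.d.\ when $n\ge4$.

Second, consider load sharing with a power law, $\lambda_k=\lambda\{n/(n-k)\}^\beta$. The total rate with $r\ge1$ surviving units is proportional to $r^{1-\beta}$. For $0<\beta<1$, this is a positive multiple of $\int_0^\infty(1-e^{-rz})z^{\beta-2}\,dz$. Hence $c_{n-2-r}$ is the same multiple of $\int_0^\infty e^{-rz}(1-e^{-z})^2z^{\beta-2}\,dz$, and $c$ is a mixture of positive geometric sequences. For $\beta=0$ we have $c=0$, and for $\beta=1$ the vector $c$ is a positive multiple of $(0,\ldots,0,1)$. In all these cases $c\in\M_{n-2}$. For any other $\beta$, strict convexity at $r=1,2,3$ gives $c_{n-3}<0$. Thus, for $n\ge3$, the model is conditionally i.i.d.\ exactly when $0\le\beta\le1$.

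Third, the hazard is often specified as a fixed function of the affected fraction of the cluster.

\begin{corollary}\label{cor:meanfield}
Let $\lambda_k=\phi(k/n)$, where $\phi$ is positive and twice continuously differentiable on $[0,1]$. If there is a nonnegative measure $\tau$ on $\R$ such that
\begin{equation}\label{eq:laplace}
-\frac{d^2}{dx^2}\{(1-x)\phi(x)\}=\int e^{xz}\,\tau(dz)\qquad(0<x<1),
\end{equation}
then the model is conditionally i.i.d.\ for every $n$. Otherwise it is conditionally i.i.d.\ for at most finitely many $n$. A polynomial $\phi$ satisfies (\ref{eq:laplace}) if and only if it is affine and nondecreasing.
\end{corollary}

\section{Discussion}

Whether contagion can be separated from cluster-level confounding depends on the shape of the response to earlier events. The linear model with homogeneous mixing cannot be separated at all, so evidence for contagion in that model has to come from restrictions on the confounder or from interventions. One possible restriction concerns cluster size. The diffusion (\ref{eq:sde}) depends on $n$, so our equivalence does not cover a study in which sizes vary and the law of the confounder is known not to vary with them.

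We have assumed that events occur one at a time. For Markov chains that combine contagion with simultaneous events, and for general multivariate phase-type laws, the question of \citet{mai} remains open. Also, the test in Corollary \ref{cor:test} serves to establish detectability. It uses only clusters whose events fall in two short windows, and the constant $\eta$ can be very small. Finding efficient tests of $H_0$ is a separate problem.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}

\subsection*{Appendix A. Preliminary lemmas}

For $\delta=(\delta_0,\ldots,\delta_{n-2})$, let $K(\delta)=(K_0,\ldots,K_n)$ be the unique vector with $K_0=K_1=0$ and $\Delta^2K=\delta$. The map $\delta\mapsto K(\delta)$ is linear.

\begin{lemma}\label{lem:cone}
(i) $\M_r$ is a closed convex cone. It contains $\{E(A^kB^{r-k})\}_k$ for all bounded random variables $A,B\ge0$.
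(ii) $\M_r$ contains every positive geometric sequence and is closed under entrywise products. If $v\in\M_r$, then $e^v\in\M_r$.
(iii) A vector $v$ lies in $\M_r$ if and only if the matrices (\ref{eq:hankel}) are positive semidefinite.
(iv) If $v\in\M_n$, then $\Delta^2v\in\M_{n-2}$.
(v) If $\delta\in\M_{n-2}$, then $e^{K(\delta)}\in\M_n$.
\end{lemma}

\noindent\emph{Proof.} Since $\M_0=[0,\infty)$, assume $r\ge1$ in (i)--(iii).

(i) A measure representing $v$ has total mass $\sum_k\binom rkv_k$. Closedness therefore follows from weak compactness of bounded sets of measures on $[0,1]$. For the second claim, put $x=A/(A+B)$ on $\{A+B>0\}$ and weight by $(A+B)^r$.

(ii) Positive geometric sequences have the form $(a^kb^{r-k})_k$, and the entrywise product of two vectors of this form has the same form. Now apply (i). The last claim follows from the exponential series and closedness.

(iii) Substituting $y=x/(1-x)$ shows that the dual cone of $\M_r$ consists of the coefficient vectors of polynomials of degree at most $r$ that are nonnegative on $[0,\infty)$. These are exactly the polynomials $P_0(y)+yP_1(y)$ in which $P_0$ and $P_1$ are sums of squares \citep[Part VI]{polya}. Leading coefficients cannot cancel, so both terms have degree at most $r$. The claim follows from the bipolar theorem.

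(iv) Integrate the identity
\begin{equation}\label{eq:diff}
\Delta^2\{x^k(1-x)^{n-k}\}=(1-2x)^2x^k(1-x)^{n-2-k}.
\end{equation}

(v) By (i) and (ii), the set $\mathcal S=\{\delta:e^{K(\delta)}\in\M_n\}$ is closed, and it is closed under addition. Let $\delta_k=a\,x^k(1-x)^{n-2-k}$ with $a\ge0$ and $x\in[0,1]\setminus\{1/2\}$. By (\ref{eq:diff}), $K(\delta)$ differs from the vector $\{a(1-2x)^{-2}x^k(1-x)^{n-k}\}_k\in\M_n$ by an affine function of $k$. Hence $\delta\in\mathcal S$ by (ii). Finite sums of such vectors $\delta$ are dense in $\M_{n-2}$. \hfill$\square$

\begin{lemma}\label{lem:closed}
If conditionally i.i.d.\ laws on $\R^n$ converge weakly to a probability measure $P$, then $P$ is conditionally i.i.d. The same holds for laws with a latent representation as in Section \ref{sec:types}.
\end{lemma}

\noindent\emph{Proof.} This fact is standard; we include the argument. Let $E(\mu_r^{\otimes n})\to P$. The marginals $E(\mu_r)$ are tight. Given $\epsilon>0$, choose compact sets $C_l$ with $E\{\mu_r(\R\setminus C_l)\}\le\epsilon4^{-l}$ for all $r$ and all $l\ge1$. By Markov's inequality, with probability at least $1-\epsilon$ we have $\mu_r(\R\setminus C_l)\le2^{-l}$ for every $l$. By Prokhorov's theorem the laws of the $\mu_r$ are therefore tight, and a subsequence converges in law to a random probability measure $\mu$. The map $\mu\mapsto\mu^{\otimes n}$ is weakly continuous, so $P=E(\mu^{\otimes n})$. With several types, apply the same argument to the vector of random measures. \hfill$\square$

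\subsection*{Appendix B. Proof of Theorem \ref{th:general}}

Call a nonempty compact set $C\subset\R$ \emph{regular} if every $g_k$ restricted to $C$ is continuous, and every neighborhood of every point of $C$ meets $C$ in a set of positive measure. If $C$ is regular, then $f$ restricted to $C^n$ is continuous.

Every Borel set of positive measure is, up to a null set, an increasing union of regular subsets. Indeed, Lusin's theorem gives countably many compact subsets that exhaust it up to a null set and on each of which all the $g_k$ are continuous. The $g_k$ remain continuous on finite unions of these sets. Replace each union by the support of Lebesgue measure restricted to it.

\emph{Necessity of (a).} Suppose that $f$ is the density of $E(\mu^{\otimes n})$. Let $C\subset\R\setminus D$ be regular. Then $f$ is uniformly continuous on $C^n$ and vanishes on its diagonal. Given $\epsilon>0$, we can therefore partition $C$ into finitely many Borel sets $I_l$ such that $f\le\epsilon^n$ on each $I_l^n$. By Jensen's inequality,
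\[
\pr(T_1\in C)=\sum_lE\{\mu(I_l)\}\le\sum_l[E\{\mu(I_l)^n\}]^{1/n}\le\epsilon\sum_l|I_l|=\epsilon|C| .
\]
Thus $\pr(T_1\in C)=0$. Since $T_1$ has a density, $\pr(T_1\notin D)=0$, and (a) follows by exchangeability.

\emph{Necessity of (b).} Let $C\subset D$ be regular, and take $s<t$ in $C$. Put $I=C\cap[s-\epsilon,s+\epsilon]$ and $J=C\cap[t-\epsilon,t+\epsilon]$. Both sets have positive measure. By (\ref{eq:two}), the average of $f$ over $I^k\times J^{n-k}$ equals
\[
E\left[\{\mu(I)/|I|\}^k\{\mu(J)/|J|\}^{n-k}\right].
\]
The vector of these averages lies in $\M_n$ by Lemma \ref{lem:cone}(i). As $\epsilon\to0$, it converges to $G_n(t)R(s,t)$. Since $\M_n$ is a closed cone, $R(s,t)\in\M_n$. Exhausting $D$ by increasing regular sets gives (b).

\emph{Sufficiency.} By (a), $D$ has positive measure. Let $C\subset D$ be regular. By regularity, the pairs that satisfy (b) are dense among all pairs $s<t$ in $C$. Since $R$ is continuous on $C^2$ and $\M_n$ is closed, $R(s,t)\in\M_n$ for all $s<t$ in $C$.

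Choose finitely supported measures $\nu$ on $C$ that converge weakly to Lebesgue measure on $C$. By Section \ref{sec:construction}, each law proportional to $f\,d\nu^{\otimes n}$ is conditionally i.i.d. Because $f$ is continuous and positive on $C^n$, these laws converge weakly to the law with density proportional to $f1_{C^n}$. That law is conditionally i.i.d.\ by Lemma \ref{lem:closed}. Finally, let $C$ increase to $D$ up to a null set. By (a), the resulting laws converge in total variation to the law with density $f$, and Lemma \ref{lem:closed} applies again. \hfill$\square$

\subsection*{Appendix C. Proof of Theorem \ref{th:rates}}

Here $D=[0,\infty)$, so condition (a) of Theorem \ref{th:general} holds. By (\ref{eq:g}) and (\ref{eq:h}), $h_k=\log(g_{k+1}/g_{k+2})$. Hence (\ref{eq:R}) gives
\[
\Delta^2\log R(s,t)=h(t)-h(s).
\]
Thus $R(s,t)$ is the entrywise product of $\exp[K\{h(t)-h(s)\}]$ and a positive geometric sequence. By Theorem \ref{th:general}, Lemma \ref{lem:cone}(i)--(ii) and the continuity of $h$, the law of $T$ is conditionally i.i.d.\ if and only if
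\begin{equation}\label{eq:expK}
\exp[K\{h(t)-h(s)\}]\in\M_n\qquad\text{for all }0\le s<t .
\end{equation}
If all increments of $h$ lie in $\M_{n-2}$, then (\ref{eq:expK}) holds by Lemma \ref{lem:cone}(v).

Conversely, assume (\ref{eq:expK}). A vector in $\M_n$ with positive entries is log-convex by the Cauchy--Schwarz inequality, so every $h_k$ is nondecreasing. Let $\|\cdot\|$ be the $\ell_1$ norm. Taylor expansion gives a constant $C_n$ such that
\begin{equation}\label{eq:taylor}
\|\Delta^2e^{K(\delta)}-\delta\|\le C_n\|\delta\|^2\qquad(\|\delta\|\le1).
\end{equation}
Fix $s<t$, divide $[s,t]$ into $L$ equal parts, and let $\delta^{(1)},\ldots,\delta^{(L)}$ be the corresponding increments of $h$. By monotonicity, $\sum_l\|\delta^{(l)}\|=\|h(t)-h(s)\|$. By continuity, $\max_l\|\delta^{(l)}\|\to0$ as $L\to\infty$. The vector $\sum_l\Delta^2\exp\{K(\delta^{(l)})\}$ lies in $\M_{n-2}$ by (\ref{eq:expK}) and Lemma \ref{lem:cone}(iv). By (\ref{eq:taylor}), for large $L$ its distance from $h(t)-h(s)$ is at most
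\[
C_n\|h(t)-h(s)\|\max_l\|\delta^{(l)}\|,
\]
which tends to zero. Hence $h(t)-h(s)\in\M_{n-2}$.

With constant rates, $h(t)-h(s)=(t-s)c$, and Lemma \ref{lem:cone}(iii) gives the Hankel form. \hfill$\square$

\subsection*{Appendix D. Proofs of Theorems \ref{th:levy} and \ref{th:si}}

Let $Z$ be any L\'evy process for which $\psi(r)=\log E(e^{rZ(1)})$ is finite on $[0,n]$. With $t_{(0)}=0$, we have
\[
\sum_{j=1}^nZ(t_j)=\sum_{k=1}^n(n-k+1)\{Z(t_{(k)})-Z(t_{(k-1)})\}.
\]
Since the increments are independent and stationary,
\begin{equation}\label{eq:levy}
E\exp\Big\{\sum_{j=1}^nZ(t_j)\Big\}=\exp\left[\int_0^\infty\psi\{n-N(u)\}\,du\right].
\end{equation}

\emph{Proof of Theorem \ref{th:levy}.} The ratio $z/(1-2x)$ is bounded near $x=1/2$, so $\int\min(1,z^2)\,\Pi(dz)<\infty$ and $\Pi$ is a L\'evy measure. For $0\le r\le n$ we have $e^{rz}x^n=x^{n-r}(1-x)^r\le1$, so $\int_{|z|>1}e^{rz}\,\Pi(dz)<\infty$. Under this condition $\psi(r)$ is finite and is given by the L\'evy--Khintchine formula \citep[Theorem 25.17]{sato}. Taking second differences in that formula gives, for $r=0,\ldots,n-2$,
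\[
\Delta^2\psi(r)=\sigma^2+\int e^{rz}(e^z-1)^2\,\Pi(dz)=\int_{(0,1)}x^{n-2-r}(1-x)^r\rho(dx).
\]
Define $\kappa(r)=\psi(r)-a_11(r\ge1)+a_01(r=n)$ for $r=0,\ldots,n$. The two added terms contribute $a_11(r=0)$ and $a_01(r=n-2)$ to the second difference. These are the contributions of the atoms of $\rho$ at $1$ and $0$, so $\Delta^2\kappa(r)=c_{n-2-r}$. The sequence $r\mapsto-\gamma_{n-r}$ has the same second differences. It agrees with $\kappa$ at $r=0$ and, by the choice of drift, at $r=1$. Hence $\kappa(r)=-\gamma_{n-r}$ for all $r$. By (\ref{eq:levy}),
\[
\int\prod_{j=1}^nw(t_j)\,dQ=e^{a_0t_{(1)}}e^{-a_1t_{(n)}}\exp\left[\int_0^\infty\psi\{n-N(u)\}\,du\right]
=\exp\left\{-\int_0^\infty\gamma_{N(u)}\,du\right\},
\]
which is $f/\Lambda$. Integrating over $t_1,\ldots,t_n$ gives $\int\Lambda S^n\,dQ=1$. Under the probability measure $\Lambda S^n\,dQ$ we have $0<S<\infty$ almost surely, and $n$ independent draws from $\mu$ have joint density $\int\prod_j\{w(t_j)/S\}\,\Lambda S^n\,dQ=f$ almost everywhere. \hfill$\square$

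\medskip
\emph{Proof of Theorem \ref{th:si}.} We use the time reversal that underlies the Brownian version of Burke's theorem \citep{oconnell}. Let $\xi(u)=(p+nq)u+(2q)^{1/2}W(u)$. By It\^o's formula, the solution of (\ref{eq:sde}) is
\[
X(u)=\frac{X(0)e^{\xi(u)}}{1+X(0)\int_0^ue^{\xi(s)}\,ds}.
\]
It is positive and finite at all times, and it satisfies
\begin{equation}\label{eq:logX}
\log\{X(u)/X(0)\}+\int_0^uX(s)\,ds=\xi(u).
\end{equation}
The speed density of this diffusion is proportional to $x^{p/q+n-1}e^{-x/q}$. Let $P_*$ be the law of $X$ when $X(0)$ has the corresponding gamma distribution, with shape $p/q+n$ and scale $q$. A nonexplosive regular one-dimensional diffusion started from its normalized speed measure is stationary and reversible \citep{ito}. So, for each $H>0$, the process $\{X(H-u):0\le u\le H\}$ has the same law under $P_*$ as $\{X(u):0\le u\le H\}$.

Let $\hat\xi$ be the left side of (\ref{eq:logX}) computed from the reversed path. It is a Brownian motion with drift $p+nq$ and variance $2q$. For $0\le u\le H$,
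\[
Z(u):=\log\{X(u)/X(0)\}-\int_0^uX(s)\,ds=\hat\xi(H-u)-\hat\xi(H).
\]
Since $H$ is arbitrary, under $P_*$ the process $Z$ is a Brownian motion with drift $-(p+nq)$ and variance $2q$. Its exponent is $\psi(r)=-r(p+nq)+qr^2=-\gamma_{n-r}$.

The law of $X$ in the theorem has density
\[
\frac{q^n\,\Gamma(p/q+n)}{\Gamma(p/q)}\,X(0)^{-n}=\Lambda X(0)^{-n}
\]
with respect to $P_*$, where $\Gamma(\cdot)$ is the gamma function. Given $X$, each $T_j$ has density $X(u)\exp(-\int_0^uX)=X(0)e^{Z(u)}$. The joint density of $T$ on $[0,\infty)^n$ is therefore
\[
E_*\Big\{\Lambda X(0)^{-n}\prod_{j=1}^nX(0)e^{Z(t_j)}\Big\}=\Lambda\,E_*\exp\Big\{\sum_{j=1}^nZ(t_j)\Big\}.
\]
By (\ref{eq:levy}), this equals (\ref{eq:hom}). It integrates to one, so the $T_j$ are almost surely finite. \hfill$\square$

\subsection*{Appendix E. Proof of Theorem \ref{th:types}}

Let $N(u)$ now be the vector of counts by type. At distinct times, the joint density is
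\begin{equation}\label{eq:multi}
f(t)=\Lambda(t)\exp\left[-\int_0^\infty\gamma\{N(u)\}\,du\right],
\end{equation}
where $\Lambda(t)$ is the product of the hazards along the lattice path followed by $N$. The factor $\Lambda(t)$ depends only on the order in which the types occur. The exponential factor is continuous on $[0,\infty)^n$ and is at most $\exp(-\gamma_*t_{(n)})$, where $\gamma_*>0$ is the smallest total rate in a nonabsorbing state. Any two orders of the types are connected by adjacent transpositions, so (a) implies that $\Lambda(t)$ is a constant $\Lambda$.

Let $\M$ be the cone of vectors $\{\int\prod_ax_a^{k_a}(1-x_a)^{n_a-k_a}\rho(dx)\}_{k\in\mathcal K}$, where $\rho$ is a finite measure on $[0,1]^d$. Parts (i) and (ii) of Lemma \ref{lem:cone} hold for $\M$, with the same proofs applied in each coordinate. The dual cone of $\M$ consists of the coefficient vectors of polynomials $\sum_{k\in\mathcal K}v_ky^k$ that are nonnegative on $[0,\infty)^d$.

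We claim that (b) is equivalent to
\begin{equation}\label{eq:semigroup}
e^{-u\gamma}\in\M\qquad\text{for all }u>0 .
\end{equation}
By the bipolar theorem, (b) says that $-\gamma$ lies in the closure of the sum of $\M$ and the constant vectors. Multiplying by $u$ and exponentiating gives (\ref{eq:semigroup}). Conversely, under (\ref{eq:semigroup}), for any $v$ as in (b) the function $u\mapsto\sum_kv_ke^{-u\gamma(k)}$ is nonnegative and vanishes at $u=0$. Its derivative at zero is therefore nonnegative, which is (b).

\emph{Necessity of (a).} Suppose that a latent representation exists. Let $I=(1-\epsilon,1]$ and $J=(1,1+\epsilon]$. Consider two units of the same type $a$. If no other event time equals $1$, then (\ref{eq:multi}) is continuous in their two times at $(1,1)$, because their mutual order does not affect $\Lambda(t)$. By dominated convergence, their bivariate marginal density is continuous at $(1,1)$. The weight function $1_I-1_J$ integrates to zero, so for every type $a$,
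\begin{equation}\label{eq:balance}
E[\{\mu_a(I)-\mu_a(J)\}^2]=o(\epsilon^2),\qquad E\{\mu_a(J)^2\}=O(\epsilon^2).
\end{equation}
Fix $a\ne b$ and $k$ as in (a), and put
\begin{align*}
V&=\mu_a(I)\mu_b(J)-\mu_a(J)\mu_b(I)\\
&=\{\mu_a(I)-\mu_a(J)\}\mu_b(J)-\mu_a(J)\{\mu_b(I)-\mu_b(J)\}.
\end{align*}
By (\ref{eq:balance}) and the Cauchy--Schwarz inequality, $E|V|=o(\epsilon^2)$.

Single out one unit of type $a$ and one of type $b$. Assign to the other $n-2$ units fixed disjoint compact intervals of positive length. Choose them so that exactly $k_l$ units of each type $l$ have intervals inside $(0,1)$, and the rest have intervals inside $(1,\infty)$. Let $Y\in[0,1]$ be the conditional probability, given the latent measures, that all these units fall in their intervals. Then $E(VY)$ is the difference between the probabilities of two boxes. For small $\epsilon$, the order of events is constant on each box, and the two orders differ only by exchanging $a$ and $b$ in state $k$. By (\ref{eq:multi}),
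\[
\epsilon^{-2}E(VY)\to C\{\lambda_a(k)\lambda_b(k+e_a)-\lambda_b(k)\lambda_a(k+e_b)\}
\]
for some $C>0$. Since $|E(VY)|\le E|V|=o(\epsilon^2)$, condition (a) follows.

\emph{Necessity of (b).} By (a), $f$ extends continuously to $[0,\infty)^n$. Its value when $k_a$ units of each type $a$ are at time $1$ and all others are at time $1+u$ is $\Lambda e^{-\gamma(0)}e^{-u\gamma(k)}$. Let $I$ and $J$ be intervals of length $\epsilon$ around $1$ and $1+u$. This value is the limit, as $\epsilon\to0$, of
\[
\epsilon^{-n}E\Big\{\prod_a\mu_a(I)^{k_a}\mu_a(J)^{n_a-k_a}\Big\}.
\]
These vectors lie in the closed cone $\M$, which gives (\ref{eq:semigroup}).

\emph{Sufficiency.} Assume (a) and (\ref{eq:semigroup}). For times on a grid $0\le s_1<\cdots<s_L$, the continuous version of $f$ is
\[
f(t)=\Lambda e^{-\gamma(0)s_1}\prod_{l=1}^{L-1}\exp[-(s_{l+1}-s_l)\gamma\{N(s_l)\}].
\]
Use (\ref{eq:semigroup}) to represent the $l$th factor by a measure $\rho_l$ on $[0,1]^d$, and let $Q=\rho_1\otimes\cdots\otimes\rho_{L-1}$. For each type $a$, form the weights (\ref{eq:w}) from the $a$th coordinates of $x_1,\ldots,x_{L-1}$. As in (\ref{eq:grid}), $f$ is a constant times the $Q$-integral of the product of the weights of the $n$ units. Given a measure $\nu$ on the grid, normalize the weights of type $a$ by their $\nu$-total $S_a$, and mix with the measure proportional to $\prod_aS_a^{n_a}\,dQ$. This is a latent representation of the law proportional to $f\,d\nu^{\otimes n}$. Let $\nu$ converge weakly to Lebesgue measure on $[0,H]$, and then let $H\to\infty$. Two applications of Lemma \ref{lem:closed} complete the proof. \hfill$\square$

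\subsection*{Appendix F. Proofs of the corollaries}

\emph{Proof of Corollary \ref{cor:test}.} If the criterion holds, the alternative itself belongs to $H_0$. Suppose that it fails. By Theorems \ref{th:general} and \ref{th:rates}, $R(s,t)\notin\M_n$ for some $0<s<t$. Separating this point from the closed cone gives a vector $v$ such that
\[
\sum_kv_ka^kb^{n-k}\ge0\quad(a,b\ge0),\qquad\sum_kv_kR_k(s,t)<0 .
\]
Rescale $v$ so that $|v_k|\le\binom nk$ for all $k$. Let $I$ and $J$ be disjoint intervals of length $\epsilon$ around $s$ and $t$. Put $V_i=v_k/\binom nk$ if cluster $i$ has $k$ events in $I$ and $n-k$ events in $J$ for some $k$, and put $V_i=0$ otherwise. Then $|V_i|\le1$.

Under $H_0$, given the latent measures, the $V_i$ are independent with means $\sum_kv_k\mu_i(I)^k\mu_i(J)^{n-k}\ge0$. Under the alternative, continuity of $f$ gives
\[
E(V_i)=\epsilon^n\Big\{G_n(t)\sum_kv_kR_k(s,t)+o(1)\Big\}.
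\]
Fix $\epsilon$ so small that $\eta=-E(V_i)>0$. Reject $H_0$ when $m^{-1}\sum_iV_i<-\{2\log(1/\alpha)/m\}^{1/2}$. By the inequality of \citet{hoeffding}, an average of $m$ independent variables in $[-1,1]$ deviates from its mean by at least $x$ in a given direction with probability at most $\exp(-mx^2/2)$. This gives the level, and with $x=\eta/2$ it gives the power. \hfill$\square$

\medskip
\emph{Proof of Corollary \ref{cor:network}.} If such a partition exists, the groups evolve independently and each follows a linear model with a single type. Each is conditionally i.i.d.\ by Theorem \ref{th:si}, or trivially so if its contagion coefficient is zero.

Conversely, suppose that a latent representation exists. Condition (a) of Theorem \ref{th:types} reads
\begin{equation}\label{eq:lin}
\lambda_a(k)q_{ba}=\lambda_b(k)q_{ab}\qquad(a\ne b).
\end{equation}
At $k=0$ this gives $p_aq_{ba}=p_bq_{ab}$, so the relation $q_{ab}>0$ defines an undirected graph on the types. Take its connected components as the groups. Only a component $\mathcal G$ with at least two types needs attention.

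If $a$ and $b$ are adjacent, (\ref{eq:lin}) gives $\lambda_a(k)/p_a=\lambda_b(k)/p_b$. Because $n_a,n_b\ge2$, we may take $k=e_l$ for any type $l$, and so $q_{al}/p_a=q_{bl}/p_b$. By connectedness, there are numbers $\theta_l$ with $q_{al}=p_a\theta_l$ for all $a,l\in\mathcal G$. The identity $p_aq_{ba}=p_bq_{ab}$ then gives $\theta_a=\theta_b>0$ for adjacent types. Hence $q_{ab}=\theta p_a$ on $\mathcal G$ for a single $\theta>0$.

Now apply condition (b) to the polynomial $\{\sum_{a\in\mathcal G}z_a(y_a-1)\}^2$, where the $z_a$ are arbitrary real numbers. The second difference of $\gamma$ in directions $a$ and $b$ is $-(q_{ab}+q_{ba})$, so
\[
0\le\sum_{a,b\in\mathcal G}q_{ab}z_az_b=\theta\Big(\sum_{a\in\mathcal G}p_az_a\Big)\Big(\sum_{a\in\mathcal G}z_a\Big).
\]
A product of two linearly independent linear forms takes negative values. Therefore $p_a$ is constant on $\mathcal G$, and so is $q_{ab}$. \hfill$\square$

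\medskip
\emph{Proof of Corollary \ref{cor:meanfield}.} Let $\chi(x)$ be the left side of (\ref{eq:laplace}). Since $\gamma_k=n(1-k/n)\phi(k/n)$,
\[
c_k=n\int_0^{1/n}\!\!\int_0^{1/n}\chi(k/n+u+u')\,du\,du'.
\]
Under (\ref{eq:laplace}), Tonelli's theorem shows that $c$ is a mixture of the geometric sequences $(e^{kz/n})_k$. Hence $c\in\M_{n-2}$.

Conversely, suppose that $c\in\M_{n-2}$ for infinitely many $n$. We have $nc_k\to\chi(x)$ whenever $k/n\to x$. Take $x_1,\ldots,x_r\in(0,1/2)$, and pass to the limit in the principal submatrix of $(nc_{k+l})$ with indices $\lfloor nx_1\rfloor,\ldots,\lfloor nx_r\rfloor$. This shows that the matrix $\{\chi(x_i+x_j)\}_{i,j}$ is positive semidefinite. By the Bernstein--Widder theorem \citep{widder}, a continuous function on $(0,1)$ with this property is the two-sided Laplace transform of a nonnegative measure. This is (\ref{eq:laplace}).

Finally, if $\chi$ is a polynomial satisfying (\ref{eq:laplace}), the identity extends analytically to the strip $0<\mathrm{Re}\,x<1$. Then $\chi$ is bounded on a vertical line, so it is a nonnegative constant and $\phi$ is affine and nondecreasing. For such a $\phi$, (\ref{eq:laplace}) holds with $\tau$ concentrated at zero. \hfill$\square$

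\begin{thebibliography}{99}

\bibitem[Azizpour et~al.(2018)]{azizpour} Azizpour, S., Giesecke, K. and Schwenkler, G. (2018). Exploring the sources of default clustering. \emph{Journal of Financial Economics} \textbf{129}.

\bibitem[Bailey(1950)]{bailey} Bailey, N. T. J. (1950). A simple stochastic epidemic. \emph{Biometrika} \textbf{37}.

\bibitem[Ball and Donnelly(1987)]{ball} Ball, F. and Donnelly, P. (1987). Interparticle correlation in death processes with application to variability in compartmental models. \emph{Advances in Applied Probability} \textbf{19}.

\bibitem[Bass(1969)]{bass} Bass, F. M. (1969). A new product growth for model consumer durables. \emph{Management Science} \textbf{15}.

\bibitem[Bemmaor(1994)]{bemmaor} Bemmaor, A. C. (1994). Modeling the diffusion of new durable goods: word-of-mouth effect versus consumer heterogeneity. In \emph{Research Traditions in Marketing}. Kluwer.

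\bibitem[Duffie et~al.(2009)]{duffie} Duffie, D., Eckner, A., Horel, G. and Saita, L. (2009). Frailty correlated default. \emph{Journal of Finance} \textbf{64}.

\bibitem[Feller(1943)]{feller} Feller, W. (1943). On a general class of ``contagious'' distributions. \emph{Annals of Mathematical Statistics} \textbf{14}.

\bibitem[Freund(1961)]{freund} Freund, J. E. (1961). A bivariate extension of the exponential distribution. \emph{Journal of the American Statistical Association} \textbf{56}.

\bibitem[Gnedin(1995)]{gnedin} Gnedin, A. V. (1995). On a class of exchangeable sequences. \emph{Statistics and Probability Letters} \textbf{25}.

\bibitem[Hoeffding(1963)]{hoeffding} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} \textbf{58}.

\bibitem[It\^o and McKean(1965)]{ito} It\^o, K. and McKean, H. P. (1965). \emph{Diffusion Processes and Their Sample Paths}. Springer.

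\bibitem[Jarrow and Yu(2001)]{jarrow} Jarrow, R. A. and Yu, F. (2001). Counterparty risk and the pricing of defaultable securities. \emph{Journal of Finance} \textbf{56}.

\bibitem[Kardar(1987)]{kardar} Kardar, M. (1987). Replica Bethe ansatz studies of two-dimensional interfaces with quenched random impurities. \emph{Nuclear Physics B} \textbf{290}.

\bibitem[Karlin and Shapley(1953)]{karlin} Karlin, S. and Shapley, L. S. (1953). Geometry of moment spaces. \emph{Memoirs of the American Mathematical Society} \textbf{12}.

\bibitem[Konstantopoulos and Yuan(2019)]{konstantopoulos} Konstantopoulos, T. and Yuan, L. (2019). On the extendibility of finitely exchangeable probability measures. \emph{Transactions of the American Mathematical Society} \textbf{371}.

\bibitem[Liggett et~al.(2007)]{liggett} Liggett, T. M., Steif, J. E. and T\'oth, B. (2007). Statistical mechanical systems on complete graphs, infinite exchangeability, finite extensions and a discrete finite moment problem. \emph{Annals of Probability} \textbf{35}.

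\bibitem[Lundberg(1940)]{lundberg} Lundberg, O. (1940). \emph{On Random Processes and Their Application to Sickness and Accident Statistics}. Almqvist and Wiksell.

\bibitem[Mai(2020)]{mai} Mai, J.-F. (2020). The infinite extendibility problem for exchangeable real-valued random vectors. \emph{Probability Surveys} \textbf{17}.

\bibitem[Mai and Scherer(2009)]{maischerer} Mai, J.-F. and Scherer, M. (2009). L\'evy-frailty copulas. \emph{Journal of Multivariate Analysis} \textbf{100}.

\bibitem[O'Connell and Yor(2001)]{oconnell} O'Connell, N. and Yor, M. (2001). Brownian analogues of Burke's theorem. \emph{Stochastic Processes and their Applications} \textbf{96}.

\bibitem[Parisi(1990)]{parisi} Parisi, G. (1990). On the replica approach to random directed polymers in two dimensions. \emph{Journal de Physique} \textbf{51}.

\bibitem[P\'olya and Szeg\H{o}(1976)]{polya} P\'olya, G. and Szeg\H{o}, G. (1976). \emph{Problems and Theorems in Analysis II}. Springer.

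\bibitem[Sato(1999)]{sato} Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.

\bibitem[Shaked et~al.(2002)]{shaked} Shaked, M., Spizzichino, F. and Suter, F. (2002). Nonhomogeneous birth processes and $\ell_\infty$-spherical densities, with applications in reliability theory. \emph{Probability in the Engineering and Informational Sciences} \textbf{16}.

\bibitem[Van den Bulte and Lilien(2001)]{vandenbulte} Van den Bulte, C. and Lilien, G. L. (2001). Medical Innovation revisited: social contagion versus marketing effort. \emph{American Journal of Sociology} \textbf{106}.

\bibitem[Widder(1934)]{widder} Widder, D. V. (1934). Necessary and sufficient conditions for the representation of a function by a doubly infinite Laplace integral. \emph{Bulletin of the American Mathematical Society} \textbf{40}.

\end{thebibliography}

\end{document}
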